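\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\lp}{\textnormal{\textsc{Lp}}}

\title{Randomized Multi-Agent Contracts through Rescaling:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a principal who contracts with several agents whose actions are hidden and whose types may be private. Cacciamani, Bernasconi, Castiglioni and Gatti proved that a randomized contract within $\eps$ of the supremum utility can be computed in time polynomial in the instance size and in $\log(1/\eps)$. Their algorithm solves a linear program with a cap on payments, and the difficulty is to show that a cap with polynomially many bits costs at most $\eps$. We prove this in one step. We fix the support of a good contract, write its utility guarantee as a constraint, and rescale so that every positive probability is at least one. Cramer's rule then gives the cap. The proof needs no inducible action profiles, no auxiliary optimization problems, no mixing of solutions and no estimate of the resulting loss. It covers Bayesian and non-Bayesian instances at once.
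\end{abstract}

\section{Introduction}\label{sec:intro}

In contract design, a \emph{principal} pays \emph{agents} according to an observable outcome, in order to influence actions that cannot be observed (see \citep{survey} for a survey). With several agents, the principal can gain by drawing an action profile at random, telling each agent only their own component, and letting payments depend on the whole draw. \citet{source} show that such \emph{randomized contracts} can earn a positive utility where deterministic ones earn nothing. They also show that the supremum utility need not be attained. Their main algorithmic theorem is that it can be approached within $\eps$ in time polynomial in the instance size and $\log(1/\eps)$, both without types and with types \citep[Theorems~3.1 and~6.1]{source}.

The principal's problem is bilinear in the probabilities $\mu$ and the payments $\pi$, and it becomes linear in $\mu$ and $x=\mu\pi$. However, the linear program admits points with $\mu=0$ and $x>0$ in some entry, and these describe no contract. The constraint $x\le M\mu$, which caps payments at $M$, excludes such points. The theorem therefore rests on one question:
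\begin{quote}
\emph{Why does a cap $M$ with polynomially many bits cost the principal at most $\eps$?}
\end{quote}

\subsection{Our Contributions}

We give a short answer to this question, and with it a complete proof of both theorems.\footnote{The other central result of \citep{source}, its Theorem~4.1, compares deterministic contracts with a single-agent instance whose costs are multiplied by the number of agents $n$. It is proved there in a few lines, by splitting the payment equally and dividing the best-response inequality by $n$. We claim no simplification of that result.} The algorithm is that of \citep{source}, with an explicit value of $M$. Our contribution is the analysis.

The original analysis identifies the action profiles that some contract can induce, and sets up an auxiliary linear program for each of them. It averages their solutions and mixes the average into an optimum of a relaxation restricted to those profiles. It then estimates both the ratios $x/\mu$ and the utility lost in the mixture. This is carried out twice, once for each theorem.

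We spend the error $\eps$ at the start instead, by replacing the supremum with a nearby target $t$ that some contract reaches. On the support of that contract, reaching $t$ is a feasibility problem, which can be written with homogeneous linear constraints. Homogeneity lets us replace ``$\mu>0$'' with ``$\mu\ge1$''. Like every feasible linear system, this one has a solution whose coordinates are at most some $M$ with polynomially many bits. On the support, that solution satisfies
\[
x\le M\le M\mu ,
\]
which is the cap. The only outside facts we use are Cramer's rule and the polynomial-time solvability of linear programs.

\subsection{Related Works}

We discuss the works that face the same obstacle, and the origin of the tools we use.

\paragraph{Works on Single-Agent Contract Design.}
\citet{menus} show that menus of randomized contracts may have no optimum. They prove that payments bounded in terms of $1/\eps$ and an exponential function of the instance size suffice, and then apply the ellipsoid method. \citet{gan} give a simpler and more general treatment. They optimize over the closure of the linearized feasible set, and then mix the optimum with a suitably constructed mechanism.

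\paragraph{Works on Multi-Agent Contract Design.}
Private recommendations with payments contingent on them go back to \citet{myerson} and \citet{rahman}. \citet{individual} meet the same spurious solutions, which they call irregular, in a model with individual outcomes. The closest work to ours is \citep{source}, from which we take the model, the linear program and the way of recovering a contract from it. Recently, \citet{bollini} proved a payment cap for a task-assignment model, again through convex combinations of solutions. To our knowledge, the argument below has not been used for these problems.

\paragraph{Works on Linear Constraints.}
The condition ``$\mu=0$ implies $x=0$'' is a Horn disjunctive linear relation, and \citet{bodirsky} study optimization under such relations in general. We do not use that theory. Each of our ingredients is classical. Homogenizing with a scale variable is the device of \citet{charnes}. Replacing ``positive'' with ``at least one'' in a cone is a standard step, used for instance by \citet{freund}. Fixing a support and taking a small solution of the remaining linear system is familiar from proofs of membership in NP.

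\section{Preliminaries}\label{sec:prelim}

We use the Bayesian model of \citep{source}. There is a set $N$ of agents and a finite set $\Omega$ of outcomes. Agent $i$ has a finite action set $A_i$ and a finite type set $\Lambda_i$. We write $\A=\prod_i A_i$ and $\Lambda=\prod_i\Lambda_i$, and the subscript $-i$ removes the component of agent $i$. The type profile $\lambda\in\Lambda$ is drawn from a distribution $G$. Under $\lambda$, action $a_i$ costs agent $i$ the amount $c_i^{\lambda_i}(a_i)\in[0,1]$, and the profile $a\in\A$ produces an outcome with distribution $F_a^\lambda$. Outcome $\omega$ is worth $r_\omega\in[0,1]$ to the principal.

As in \citep{source}, the instance lists $G$, $F$, $c$ and $r$ explicitly, as tables of rational numbers. We denote its bit size by $|I|$. We let $D$ be the product of the denominators of all table entries, so that $D\le2^{|I|}$.

\subsection{Contract Design}

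A \emph{randomized contract} $(\mu,\pi)$ consists of a distribution $\mu^\lambda$ over $\A$ for each $\lambda\in\Lambda$, and of payments $\pi_a^{\lambda,i}(\omega)\ge0$. When the agents report $\lambda$, the principal draws $a\sim\mu^\lambda$ and privately recommends $a_i$ to agent $i$. If the outcome is $\omega$, agent $i$ is paid $\pi_a^{\lambda,i}(\omega)$.

All expected utilities depend on the payments only through the products
\begin{equation}\label{eq:x}
x_a^{\lambda,i}(\omega)=\mu^\lambda(a)\,\pi_a^{\lambda,i}(\omega).
\end{equation}
The principal's utility is
\[
V(\mu,x)=\sum_{\lambda\in\Lambda}G(\lambda)\sum_{a\in\A}\sum_{\omega\in\Omega}F_a^\lambda(\omega)\Big(\mu^\lambda(a)\,r_\omega-\sum_{i\in N}x_a^{\lambda,i}(\omega)\Big).
\]
Suppose that the true types are $\lambda$, and that agent $i$ reports $\lambda_i'$ and plays $a_i'$ when recommended $a_i$, while the others are truthful and obedient. With $\lambda'=(\lambda_i',\lambda_{-i})$ and $a=(a_i,a_{-i})$, the recommendation $a_i$ contributes the following amount to the utility of agent $i$:
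\[
U_i(\lambda,\lambda_i',a_i,a_i')=\sum_{a_{-i}}\Big(\sum_{\omega\in\Omega}x_a^{\lambda',i}(\omega)\,F^\lambda_{(a_i',a_{-i})}(\omega)-\mu^{\lambda'}(a)\,c_i^{\lambda_i}(a_i')\Big).
\]
We regard $V$ and the $U_i$ as linear forms in $(\mu,x)$. They have no constant term, and each of their coefficients is a multiple of $1/D$ lying in $[-1,1]$.

The contract is \emph{dominant-strategy incentive compatible} (DSIC) if
\begin{equation}\label{eq:dsic}
\sum_{a_i\in A_i}U_i(\lambda,\lambda_i,a_i,a_i)\ \ge\ \sum_{a_i\in A_i}\max_{a_i'\in A_i}U_i(\lambda,\lambda_i',a_i,a_i')\qquad\forall i\in N,\ \lambda\in\Lambda,\ \lambda_i'\in\Lambda_i .
\end{equation}
We let $\opt$ be the supremum of the principal's utility over DSIC contracts. A DSIC contract is \emph{$\eps$-optimal} if its utility is at least $\opt-\eps$.

No contract has utility above $1$, and some DSIC contract has utility at least $0$. For the latter, pay nothing and recommend to each agent a cheapest action for their reported type. Both sides of \eqref{eq:dsic} then equal $-\min_{a_i}c_i^{\lambda_i}(a_i)$.

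\subsection{Linear Systems}

We need two textbook facts \citep[Chapters~10 and~13]{schrijver}. First, if a rational linear program is feasible and has bounded value, then an optimal solution can be computed in time polynomial in its bit size. The second is the following consequence of Cramer's rule, whose proof is recalled in Appendix~\ref{app:cramer}.

\begin{lemma}\label{le:cramer}
Consider a finite system of linear equations and weak inequalities in $d$ real unknowns, whose coefficients and right-hand sides are integers of absolute value at most $H\ge1$. If it has a solution, then it has one whose coordinates are at most $(dH)^d$ in absolute value.
\end{lemma}

\section{Computing Almost Optimal Randomized Contracts}\label{sec:main}

In this section we state the linear program, show that its solutions are contracts, and prove that the cap costs at most $\eps$.

\subsection{The Linear Program}

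For $M>0$, let $\lp(M)$ be the following program, in which the variables $z$ stand for the maxima in \eqref{eq:dsic}:\footnote{This is the program $\textsc{B-Lp}(M,\A)$ of \citep{source}, with the cost terms weighted by $\mu$, as the definition of the agents' utilities requires.}
\begin{subequations}\label{prog:lp}
\begin{align}
\max_{\mu,x,z}\quad&V(\mu,x)\qquad\text{s.t.}\notag\\
&\sum_{a_i\in A_i}U_i(\lambda,\lambda_i,a_i,a_i)\ge\sum_{a_i\in A_i}z^i(\lambda,\lambda_i',a_i)&&\forall i,\lambda,\lambda_i'\label{eq:ic}\\
&z^i(\lambda,\lambda_i',a_i)\ge U_i(\lambda,\lambda_i',a_i,a_i')&&\forall i,\lambda,\lambda_i',a_i,a_i'\label{eq:max}\\
&\mu\ge0,\quad x\ge0\label{eq:pos}\\
&\sum_{a\in\A}\mu^\lambda(a)=1&&\forall\lambda\label{eq:sum}\\
&x_a^{\lambda,i}(\omega)\le M\mu^\lambda(a)&&\forall i,\lambda,a,\omega.\label{eq:cap}
\end{align}
\end{subequations}
Its numbers of variables and constraints are polynomial in $|I|$.

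A pair $(\mu,x)$ satisfies \eqref{eq:dsic} exactly when some $z$ satisfies \eqref{eq:ic} and \eqref{eq:max}. Hence every DSIC contract gives, through \eqref{eq:x}, a point satisfying \eqref{eq:ic}--\eqref{eq:sum}. Conversely, given a feasible point of $\lp(M)$, set
\begin{equation}\label{eq:recover}
\pi_a^{\lambda,i}(\omega)=
\begin{cases}
x_a^{\lambda,i}(\omega)/\mu^\lambda(a)&\text{if }\mu^\lambda(a)>0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By \eqref{eq:cap}, $x$ vanishes wherever $\mu$ does, so \eqref{eq:x} holds. Thus $(\mu,\pi)$ is a DSIC contract with utility $V(\mu,x)$.

\subsection{Bounding the Payments by Rescaling}

Fix a positive integer $q$. Let $d$ be one more than the number of variables of Program~\eqref{prog:lp}, and define
\[
M=(dqD)^d .
\]
The next lemma says that this cap does not obstruct any utility target that is a multiple of $1/q$.

\begin{lemma}\label{le:rescale}
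Let $t\in\{0,\frac1q,\frac2q,\dots,1\}$. If some DSIC contract has utility at least $t$, then $\lp(M)$ has a feasible point with value at least $t$.
\end{lemma}

\begin{proof}
Take such a contract. Let $(\bar\mu,\bar x,\bar z)$ be a corresponding point satisfying \eqref{eq:ic}--\eqref{eq:sum}, and let $S=\{(\lambda,a):\bar\mu^\lambda(a)>0\}$ be its support. Consider the system in the $d$ unknowns $(\mu,x,z,s)$ formed by \eqref{eq:ic}--\eqref{eq:pos} and
\begin{subequations}\label{sys}
\begin{align}
&\sum_{a\in\A}\mu^\lambda(a)=s&&\forall\lambda\label{eq:mass}\\
&V(\mu,x)\ge ts\label{eq:target}\\
&\mu^\lambda(a)=0,\quad x_a^{\lambda,i}(\omega)=0&&\forall(\lambda,a)\notin S,\ \forall i,\omega\label{eq:off}\\
&\mu^\lambda(a)\ge1&&\forall(\lambda,a)\in S.\label{eq:on}
\end{align}
\end{subequations}
All constraints except \eqref{eq:on} are homogeneous, and $(\bar\mu,\bar x,\bar z,1)$ satisfies them. Dividing this point by the smallest positive entry of $\bar\mu$ makes \eqref{eq:on} hold as well, so the system has a solution.

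After multiplication by $qD$, all coefficients and right-hand sides are integers of absolute value at most $qD$. By Lemma~\ref{le:cramer}, there is a solution $(\mu,x,z,s)$ whose coordinates are all at most $M$. This solution satisfies the cap \eqref{eq:cap}: outside $S$ both sides are zero, and on $S$ we have
\[
x_a^{\lambda,i}(\omega)\le M\le M\mu^\lambda(a).
\]
Finally, $s\ge1$ because $S$ is nonempty. The point $(\mu,x,z)/s$ is feasible for $\lp(M)$, and its value is at least $t$ by \eqref{eq:target}.
\end{proof}

The support $S$ and the target $t$ appear only in the analysis. The cap $M$ depends on neither, so the algorithm never has to find them. We can now prove Theorem~6.1 of \citep{source}.

\begin{theorem}\label{th:main}
Given a Bayesian instance $I$ and $\eps\in(0,1]$, an $\eps$-optimal randomized contract can be computed in time polynomial in $|I|$ and $\log(1/\eps)$.
\end{theorem}

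\begin{proof}
Set $q=\lceil1/\eps\rceil$. The algorithm solves $\lp(M)$ and returns the contract \eqref{eq:recover}.

Let $t$ be the largest element of $\{0,\frac1q,\dots,1\}$ such that some DSIC contract has utility at least $t$. It exists because $0$ qualifies. By the maximality of $t$, and since no utility exceeds $1$, we have $\opt\le t+1/q$. By Lemma~\ref{le:rescale}, $\lp(M)$ is feasible. Its optimal value $\opt_{\lp(M)}$ is at most $1$ and satisfies
\[
\opt_{\lp(M)}\ \ge\ t\ \ge\ \opt-\eps .
\]
The returned contract is DSIC and has utility $\opt_{\lp(M)}$, so it is $\eps$-optimal. Since $\log M=d\log(dqD)$ is polynomial in $|I|$ and $\log(1/\eps)$, so is the bit size of $\lp(M)$, and hence the running time.
\end{proof}

The non-Bayesian statement, Theorem~3.1 of \citep{source}, is a special case. There, a contract is incentive compatible if obeying each recommendation $a_i$ is at least as good as switching to any $a_i'$.

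\begin{corollary}
Given an instance $I$ without types and $\eps\in(0,1]$, an $\eps$-optimal randomized contract can be computed in time polynomial in $|I|$ and $\log(1/\eps)$.
\end{corollary}

\begin{proof}
Give each agent a single type. Each term on the left of \eqref{eq:dsic} is then at most the matching term on the right. So \eqref{eq:dsic} holds exactly when all matching terms are equal, which is incentive compatibility. Apply Theorem~\ref{th:main}.
\end{proof}

\begin{remark}
The proof also gives a cap that is linear in $1/\eps$, as in \citep{source}. Only the row \eqref{eq:target} needs to be multiplied by $qD$, and the factor $D$ suffices for all the others. Each determinant in Appendix~\ref{app:cramer} uses that row at most once, so one may take $M=q\,(dD)^d$.
\end{remark}

\appendix
\section{Proof Omitted from Section~\ref{sec:prelim}}\label{app:cramer}

\begin{proof}[Proof of Lemma~\ref{le:cramer}]
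Write the system as $By\ge b$, splitting each equation into two inequalities. Choose a solution $y^\circ$ whose set $T$ of tight rows is as large as possible. Then every $y$ with $B_Ty=b_T$ is a solution. Otherwise, the last solution on the segment from $y^\circ$ to $y$ would be tight on $T$ and on one more row.

Let $k$ be the rank of $B_T$. If $k=0$, take $y=0$. Otherwise, pick a nonsingular $k\times k$ submatrix of $B_T$, set the unknowns outside its columns to zero, and solve the $k$ equations of its rows. The remaining equations of $B_Ty=b_T$ also hold, since that system is consistent and has rank $k$. By Cramer's rule, each nonzero coordinate of $y$ is a $k\times k$ determinant with entries from $B$ and $b$, divided by a nonzero integer. Its absolute value is therefore at most $k!\,H^k\le(dH)^d$.
\end{proof}

\end{document}
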